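\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ue}{u^{\e}}
\newcommand{\uej}{u^{\e_j}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lipschitz regularity by the maximum principle]
{Lipschitz regularity for the two phase singular perturbation problem
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{35R35; 35J92; 35B50}

\begin{abstract}
We give a short proof of Karakhanyan's theorem that the limits of the two
phase singular perturbation problem for the $p$-Laplacian are locally
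Lipschitz. The BMO hypothesis of that theorem is not needed, and the gradient
bound holds for the approximating solutions themselves, uniformly in the
parameter, for every $1<p<\infty$. The proof compares the classical
$P$-function with one explicit barrier at a point of contact.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For linear diffusion, the gradient of a sign changing solution of the flame
propagation problem is traditionally controlled by a monotonicity formula. No
such formula is known for the $p$-Laplacian, and its place is usually taken by
blow-up arguments and the regularity theory of flat free boundaries. Here we
show that the second derivative test at a maximum point is enough.

Fix $1<p<\infty$ and write $\Delta_p v=\dv(|\na v|^{p-2}\na v)$. For $\e>0$ we
consider weak solutions, of arbitrary sign, of
\begin{equation}\label{pde}\tag{$\mathcal P_\e$}
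\Delta_p\ue=\beta_\e(\ue),\qquad |\ue|\le 1\qquad\text{in } B_1\subset\R^n,
\end{equation}
with the reaction term
\begin{equation}\label{eq:beta}
\beta_\e(t)=\frac1\e\,\beta\Big(\frac t\e\Big),\qquad
0\le\beta\in C_0^\infty(0,1),\qquad M:=\int_0^1\beta>0 .
\end{equation}
Thus $\sup\beta_\e$ is of order $1/\e$, whereas $\|\beta_\e\|_{L^1(\R)}=M$ for
every $\e$.

\subsection{Known results}
For $\ue\ge0$, gradient bounds independent of $\e$ are due to Berestycki,
Caffarelli and Nirenberg \cite{BCN} when $p=2$, and to Danielli, Petrosyan and
Shahgholian \cite{DPS} for general $p$. The two phase problem with linear
diffusion was treated in \cite{Caf}, \cite{CLW}, \cite{CK} by means of
monotonicity formulas.

Karakhanyan \cite[Theorem 1.1]{Kar} proved that a $W^{1,p}_{loc}$ limit $u$ of
solutions of \eqref{pde} is locally Lipschitz, provided that $\na u$ obeys an a
priori BMO estimate. His proof sorts the free boundary points by flatness and
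by the density of $\{u<0\}$. It builds on the stratification method of
\cite{DK} and on the regularity of flat free boundaries. Flatness theory also
underlies the Lipschitz estimates of \cite{DS}, \cite{BF}, \cite{FL} for sharp
interface problems, and the uniform estimate of Nascimento, Sobral and Teixeira
\cite{NSS} for uniformly elliptic fully nonlinear singular perturbations. A
uniform estimate for a two phase problem in Hilbert space is stated in
\cite{Hil}; we have not compared its method with ours.

The work closest to ours is that of Ara\'ujo and Teixeira \cite{AT}, who use a
$P$-function to show that minimizers of $\int|\na u^+|^p+|\na u^-|^q$ are
Lipschitz. They smooth the transition between the phases, derive a divergence
identity for $P$ from the geometry of the level sets, and conclude by Moser
iteration and an energy bound. Their estimate is stated for energy densities
that vanish with the gradient, which excludes \eqref{pde}, but the scheme can
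be adapted to it. We also work with $P$. The difference is that a single
barrier replaces the integral estimates and the iteration.

\subsection{Heuristic discussion}
Consider $\Delta_pv=f(v)$, and let $F'=f$. In one dimension
\[
P=\frac{p-1}{p}|\na v|^p-F(v)
\]
is constant, however thin the reaction layer may be. The oscillation of $F$ is
at most $\|f\|_{L^1}$, so an upper bound for $P$ is as good as a bound for
$|\na v|$.

In higher dimensions $P$ is a subsolution of a linear elliptic equation, with a
drift proportional to $f(v)$. This is classical, see Payne and Philippin
\cite{PP}, Modica \cite{Mod}, and Caffarelli, Garofalo and Segala \cite{CGS}.
For a local bound we would like to compare $P$ with a multiple of
$(1-|x|^2)^{-p}$. The drift then creates an error proportional to $|f(v)|$,
which is of order $1/\e$ when $f=\beta_\e$. We therefore use the barrier
\begin{equation}\label{eq:barrier}
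W=\frac{h(v)}{(1-|x|^2)^{p}},\qquad h''=-(1+|f|).
\end{equation}
The concavity of $h$ contributes a term proportional to
$-(1+|f(v)|)|\na v|^2$, which beats every error once the gradient is large. The
sizes of $h$ and $h'$, on the other hand, depend only on $\|f\|_{L^1}$.

Correcting $P$ by a function of the solution and a cut-off is a known device
for the Allen--Cahn equation, see Hutchinson and Tonegawa \cite{HT} and, for
$p\ne2$, Chen, Dai and Li \cite{CDL}. There the constants depend on a fixed
potential. Auxiliary functions that bend sharply in the reaction layer appear
in the one phase Bernstein argument of \cite[Appendix B]{AFS} and in the
compactness argument of \cite{NSS}. Our contribution is the choice
\eqref{eq:barrier}, which localizes the maximum principle for $P$ at a cost
depending on $\|f\|_{L^1}$ alone.

\subsection{Main results}

\begin{thm}\label{thm-A}
Let $1<p<\infty$, and let $\uej$ be solutions of \eqref{pde} with $\e=\e_j$
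such that $\uej\to u$ in $W^{1,p}_{loc}(B_1)$, or merely in $L^1_{loc}(B_1)$.
Then $u$ is locally Lipschitz in $B_1$, and
\[
\|\na u\|_{L^\infty(B_R)}\le C(n,p)\Big(\frac1{1-R}+M^{1/p}\Big),
\qquad 0<R<1 .
\]
The same bound holds for every solution $\ue$ of \eqref{pde} and every $\e>0$.
\end{thm}

This contains \cite[Theorem 1.1]{Kar} and removes its BMO assumption. We deduce
it from an estimate in which neither the sign nor the shape of the reaction
term plays a role.

\begin{thm}\label{thm-B}
Let $1<p<\infty$ and $f\in C^\infty(\R)\cap L^1(\R)$, and let $v$ be a bounded
weak solution of $\Delta_pv=f(v)$ in an open set $\Omega\subset\R^n$. If
$\overline{B_r(x_0)}\subset\Omega$, then
\begin{equation}\label{eq:main}
|\na v(x_0)|\le C(n,p)\Big(\frac1r\|v\|_{L^\infty(B_r(x_0))}
+\|f\|_{L^1(\R)}^{1/p}\Big).
\end{equation}
\end{thm}

Section \ref{sec:tools} recalls the qualitative regularity of solutions, which
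is the only result we quote. In Section \ref{sec:P} we derive the differential
inequality for $P$. The comparison with $W$ is carried out in Section
\ref{sec:barrier}, and the passage to the limit in Section \ref{sec:limit}.

\section*{Notation}
$B_r(x)$ is the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. Partial
derivatives are written $\phi_i=\p_i\phi$ and $\phi_{ij}=\p_i\p_j\phi$. The
letter $C$ stands for positive constants depending only on $n$ and $p$. In
computations, the functions $f$, $h$ and their derivatives are evaluated at
$v(x)$.

\section{Preliminaries and tools: Qualitative regularity}\label{sec:tools}

\begin{defn}
Let $f\in C^\infty(\R)$. A bounded function $v\in W^{1,p}_{loc}(\Omega)$ is a
weak solution of $\Delta_pv=f(v)$ if
\[
-\int|\na v|^{p-2}\na v\cdot\na\psi=\int f(v)\psi
\qquad\text{for all }\psi\in C_0^\infty(\Omega).
\]
\end{defn}

\begin{prop}\label{prop:reg}
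Such a solution belongs to $C^1(\Omega)$, and it is $C^\infty$ in the open set
$\{\na v\ne0\}$.
\end{prop}

Indeed, $f(v)$ is bounded, so $v\in C^{1,\alpha}_{loc}(\Omega)$ by the theorem
of DiBenedetto \cite{DiB} and Tolksdorf \cite{Tol}. Near a point where
$\na v\neq0$ the equation is then uniformly elliptic, and smoothness follows
from difference quotients and Schauder theory \cite[Chapters 6 and 8]{GT}. The
estimates that come with these results depend on $\sup|f|$ and degenerate for
$f=\beta_\e$ as $\e\to0$. We use none of them.

\section{The differential inequality for $P$}\label{sec:P}

Let $v$ be a bounded weak solution of $\Delta_pv=f(v)$, and put
\[
s=|\na v|,\qquad F(t)=\int_0^tf,\qquad P=\frac{p-1}p\,s^p-F(v).
\]
In $\{s>0\}$ we set $\nu=\na v/s$ and $b=f(v)s^{-p}$, and define the linear
operators
\[
L\phi=\Delta\phi+(p-2)\sum_{i,j}\nu^i\nu^j\phi_{ij},
\qquad
\cL\phi=L\phi-p\,b\,\na v\cdot\na\phi .
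\]
The coefficient matrix of $L$ has the eigenvalue $p-1$ in the direction $\nu$
and the eigenvalue $1$ on $\nu^\perp$, so it is positive definite. The equation
for $v$ reads
\begin{equation}\label{eq:nondiv}
s^{p-2}Lv=f(v),\qquad\text{that is,}\qquad Lv=b\,s^2 .
\end{equation}

The next lemma is known, see \cite{PP}, \cite{CGS} and, in this form,
\cite[(1.9)]{CDL}. We include its proof.

\begin{lem}\label{lem:P}
We have $\cL P\ge0$ in $\{s>0\}$.
\end{lem}

\begin{proof}
Fix a point with $s>0$ and rotate the coordinates so that $\na v=se_1$ there.
At this point $L=\sum_i\lambda_i\p_i^2$, where $\lambda_1=p-1$ and
$\lambda_i=1$ for $i\ge2$. Moreover $\p_1s=v_{11}$, $\p_1\nu^1=0$, and
$\p_1\nu^i=v_{1i}/s$ for $i\ge2$. Put $T=\sum_{i\ge2}v_{1i}^2$.

Differentiating $s^{p-2}Lv=f(v)$ in $x_1$ and multiplying by $s$, we get
\begin{equation}\label{eq:diff}
s^{p-1}Lv_1+2(p-2)s^{p-2}T+(p-2)fv_{11}=f's^2 .
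\end{equation}
At $\xi=se_1$ the function $|\xi|^p/p$ has gradient $s^{p-1}e_1$ and Hessian
$s^{p-2}\operatorname{diag}(\lambda_k)$. Hence, by the chain rule and
\eqref{eq:diff},
\begin{align*}
L\Big(\frac{s^p}p\Big)
&=s^{p-1}Lv_1+s^{p-2}\sum_{i,k}\lambda_i\lambda_kv_{ik}^2\\
&\ge s^{p-1}Lv_1+2(p-1)s^{p-2}T+(p-1)^2s^{p-2}v_{11}^2\\
&\ge f's^2-(p-2)fv_{11}+(p-1)^2s^{p-2}v_{11}^2 .
\end{align*}
By \eqref{eq:nondiv} we also have $L(F(v))=(p-1)f's^2+s^{2-p}f^2$. So the terms
with $f'$ cancel in $LP$, and with $X=(p-1)s^{p-2}v_{11}$ we find
\begin{align*}
s^{p-2}LP&\ge(p-1)X^2-(p-2)fX-f^2\\
&=(p-1)(X-f)^2+pf(X-f)\ \ge\ pf(X-f).
\end{align*}
Since $\na v\cdot\na P=sP_1=s^2(X-f)$, this says that
$LP\ge p\,b\,\na v\cdot\na P$.
\end{proof}

\section{The barrier: Proof of Theorem \ref{thm-B}}\label{sec:barrier}

\emph{Step 1) Scaling.}
Let $K$ be the sum in parentheses in \eqref{eq:main}. If $K=0$, then $v$
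vanishes near $x_0$ and we are done. Otherwise $v(x_0+rx)/(rK)$ solves the
equation with the reaction term $t\mapsto rK^{1-p}f(rKt)$, whose $L^1$ norm is
$K^{-p}\|f\|_{L^1}\le1$. So we may assume that
\[
\overline{B_1}\subset\Omega,\qquad |v|\le1\ \text{ in }\overline{B_1},
\qquad \|f\|_{L^1(\R)}\le1,
\]
and we must show that $|\na v(0)|\le C$. Note that now $|F|\le1$.

\medskip
\emph{Step 2) The contact point.}
Define $h\in C^2(\R)$ by
\[
h''=-(1+|f|),\qquad h(0)=3,\qquad h'(0)=0 .
\]
On $[-1,1]$ we have $|h'|\le2$ and $1\le h\le3$. Let $\eta=1-|x|^2$ and
\[
\Lambda=\max_{\overline{B_1}}\frac{\eta^pP}{h(v)} .
\]
The maximum is attained at some point $\bar x$, because $v\in C^1(\Omega)$.
Evaluating at the origin gives $\frac{p-1}p|\na v(0)|^p\le3\Lambda+1$, so it
suffices to prove that $\Lambda\le C$.

We may assume that $\Lambda>2$. Then $\bar x\in B_1$. Put
$\tau=\eta(\bar x)s(\bar x)$. Since $P\le s^p+1$ and $h(v)\ge1$,
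\begin{equation}\label{eq:tau}
2<\Lambda\le\tau^p+1 .
\end{equation}
Hence $s(\bar x)\ge\tau>1$, and $v$ is smooth near $\bar x$ by Proposition
\ref{prop:reg}. Let $\zeta=\eta^{-p}$ and $W=h(v)\zeta$. The function
$P-\Lambda W$ is nonpositive in $B_1$ and vanishes at $\bar x$. At $\bar x$ its
gradient is therefore zero and its Hessian is negative semidefinite, so
$\cL(P-\Lambda W)(\bar x)\le0$. By Lemma \ref{lem:P},
\begin{equation}\label{eq:contact}
\cL W(\bar x)\ge0 .
\end{equation}

\medskip
\emph{Step 3) The bound for $\tau$.}
The product rule and $Lv=bs^2$ give
\[
\cL W=(p-1)(h''-bh')\,s^2\zeta
+\big(2(p-1)h'-p\,b\,h\big)\na v\cdot\na\zeta+h\,L\zeta .
\]
Here $h\le3$, $|h'|\le 2$, $|\na\zeta|\le C\zeta/\eta$ and
$|L\zeta|\le C\zeta/\eta^2$. At $\bar x$ we also have
$|b|=|f|s^{-p}\le|f|/\tau$, because $s\ge\tau>1$. Dividing \eqref{eq:contact}
by $s^2\zeta$ and inserting $h''=-(1+|f|)$, we obtain at $\bar x$
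\[
(p-1)(1+|f|)\le C\Big(|b|+\frac{1+|b|}{\tau}+\frac1{\tau^2}\Big)
\le\frac{C}{\tau}\,(1+|f|).
\]
The factor $1+|f|$ cancels, and so $\tau\le C$. By \eqref{eq:tau},
$\Lambda\le C$. \qed

\section{Lipschitz continuity of the limits: Proof of Theorem \ref{thm-A}}
\label{sec:limit}

Let $\ue$ solve \eqref{pde} and let $x_0\in B_R$. We apply Theorem \ref{thm-B}
with $f=\beta_\e$ and $r=1-R$. As $|\ue|\le1$ and $\|\beta_\e\|_{L^1}=M$, this
gives
\[
|\na\ue(x_0)|\le N:=C\Big(\frac1{1-R}+M^{1/p}\Big).
\]
Consequently $|\uej(x)-\uej(y)|\le N|x-y|$ for all $x,y\in B_R$ and all $j$. By
the Arzel\`a--Ascoli theorem a subsequence converges uniformly in $B_R$ to an
$N$-Lipschitz function, and this function agrees with $u$ almost everywhere.
\qed

\begin{rem}
The argument uses the equation at positive $\e$. It therefore does not address
the variational and weak solutions of the limiting free boundary problem that
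are also discussed in \cite{Kar}, unless they arise as limits of \eqref{pde}.
\end{rem}

\end{document}
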